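# Random Sparse Hermitian Systems Are as Hard as the Worst Case for Quantum Linear System Algorithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Harrow-Hassidim-Lloyd (HHL) algorithm prepares a quantum state proportional to the solution of a linear system. Sangskriti, Nag and Haque observed that it performs badly on small random sparse Hermitian matrices, and asked for an algorithm that handles them. We determine what any such algorithm must cost. Take a random symmetric $N\times N$ matrix with about $s\ge\mathrm{polylog}\,N$ nonzero entries per row, drawn from a bounded symmetric distribution. Preparing the solution with any fixed average fidelity in $(0,1)$ takes $\Theta(N\sqrt s)$ queries, which is $\Theta(N^{3/2})$ for dense matrices. If a shift reduces the condition number to order $\kappa$, the cost is $\Theta(\kappa\sqrt s)$. The optimal lower bound, previously known for specially constructed matrices, therefore holds for typical ones with no logarithmic loss.

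## 1 Introduction

Much of machine learning reduces to linear equations, and many quantum learning algorithms call a linear system solver. The HHL algorithm [2] and its successors run in time polylogarithmic in the dimension, subject to caveats [3]. Two of these are that the matrix must be sparse and well conditioned.

Sangskriti, Nag and Haque [1] tested HHL when the caveats are not met, in dimensions 2, 4 and 8. Diagonal matrices needed shallower circuits than non-diagonal ones. On random Hermitian matrices the output was poor at both density $0.5$ and density $1$. Their experiments leave open whether another algorithm could do well on such matrices.

The worst case has since been settled. For sparsity $s$, condition number $\kappa$ and error $\epsilon$, the query complexity is $\Theta(\kappa\sqrt s\log(1/\epsilon))$ [4]. But the hard matrices are built to encode search and parity problems. A random matrix has no such structure, and its spectrum and eigenvectors are very regular, so it might be much easier. We prove that at constant accuracy it is not.

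## 2 Statement of the Problems and Summary of Results

### 2.1 Random Sparse Hermitian Systems

Let $\nu$ be a distribution on $[-K,K]$ that is symmetric about $0$ and has variance $1$. Random signs and the centred uniform distribution are examples. Let $H$ be the real symmetric $N\times N$ matrix with entries
$$H_{jl}=s^{-1/2}\chi_{jl}\,\xi_{jl},\qquad \chi_{jl}\sim\mathrm{Bernoulli}(s/N),\quad \xi_{jl}\sim\nu,$$
where all variables with $j\le l$ are independent. We call $\chi$ the *pattern*. The density is $s/N$, and $\mathbb EH_{jl}^2=1/N$. The first problem is to solve $Hx=b$ for a fixed real unit vector $b$.

### 2.2 Systems with a Prescribed Condition Number

The condition number of $H$ is typically of order $N$. To vary it, we take $0\le\eta\le1$ and consider
$$(H-i\eta)x=b,\qquad \kappa:=\min\{N,1/\eta\}.$$
The case $\eta=0$ is the first problem. For $\eta>0$ the usual embedding [2] makes the system Hermitian. Section 7 shows that the condition number is typically of order $\kappa$.

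If an algorithm outputs the density matrix $\rho$, its *fidelity* is $\mathcal F=x^*\rho x/\|x\|^2$. We set $\mathcal F=0$ if the system is singular. We call $b$ *flat* if $\max_j|b_j|\le K/\sqrt N$. The uniform superposition is flat.

### 2.3 Summary of Results

**Theorem 1.** There is an absolute constant $C_0$, and there are $c,C>0$ depending only on $K$, such that the following hold for $(\log N)^{C_0}\le s\le N$ and $0\le\eta\le1$.

**(a)** Let $0<f\le1$ and $\kappa\ge\kappa_0(f,K)$. If $\eta>1/N$, assume that $b$ is flat. Every quantum algorithm with $\mathbb E\mathcal F\ge f$ makes at least
$$c\,f^{14}\,\kappa\sqrt s$$
queries to $H$, even if it knows $b$ and the pattern.

**(b)** Let $0<\delta,\epsilon<1/2$ and $N\ge N_0(\delta,K)$. With probability at least $1-C\delta\log(1/\delta)$ over $H$, the algorithm of [4] solves the system to error $\epsilon$ with $O(\delta^{-1}\kappa\sqrt s\log(1/\epsilon))$ queries.

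Part (a) is the main contribution. It applies even to an algorithm that reaches fidelity $0.01$ on one percent of the matrices. Part (b) shows that it is tight for every fixed $f<1$.

## 3 Preliminary Concepts

### 3.1 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_{\rm tr}$ for the trace norm, and $\circ$ for the entrywise product. For a random scalar or vector, $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. Constants $C$ depend only on $K$. Put $L=\log N$.

An event is *overwhelming* if it has probability $1-N^{-\omega(1)}$. We write $X\prec Y$, or $X=O_\prec(Y)$, if $\|X\|\le L^{C'}Y$ is overwhelming for an absolute constant $C'$, uniformly in all indices. The variables to which we apply this notation are always bounded by $N^{O(1)}$, so exceptional events contribute $N^{-\omega(1)}$ to expectations.

The symbol $\varepsilon_N$ denotes any quantity $O(L^{C'}s^{-c'})$ with absolute $C',c'>0$. Only finitely many exponents occur, and we choose $C_0$ so that every $\varepsilon_N$ tends to $0$.

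### 3.2 The Resolvent

Let $G(z)=(H-z)^{-1}$ and $m(z)=N^{-1}\operatorname{tr}G(z)$. For $t>0$, the root of $1+it\,m+m^2=0$ in the upper half-plane is $m_{sc}(it)=i(\sqrt{1+t^2/4}-t/2)$. It satisfies $|m_{sc}(it)-i|\le t$. The Ward identity is
$$\|G(it)e_j\|^2=\operatorname{Im}G_{jj}(it)/t.\tag{1}$$
It gives $|\partial_tG_{jl}|\le(|G_{jj}||G_{ll}|)^{1/2}/t$. Hence multiplying $t$ by $k\ge1$ changes both $|G_{jj}(it)|$ and $\max_{j,l}|G_{jl}(it)|$ by a factor of at most $k$. We call this *slow variation*.

### 3.3 Known Estimates

We use the following case of the local law of He, Knowles and Marcozzi [16, Theorem 2.2]. For each $t\in[L^{13}/N,1]$, the event
$$\max_{j,l}|G_{jl}(it)-m_{sc}(it)\delta_{jl}|\le1/4$$
is overwhelming. (In their notation, take $q=\sqrt s/(2K)$, $f=0$, $r\approx L^2$ and $t=eC_*$.) A union bound over dyadic $t$ and slow variation give, simultaneously for all $t\in[1/(NL),1]$,
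$$G_{jl}(it)\prec1,\qquad 1/G_{jj}(it)\prec1.\tag{2}$$
Suppose $H'$ differs from $H$ by $h=O(s^{-1/2})$ in one entry and its mirror image. The identity $G'=G+G(H-H')G'$ shows that $G'$ also satisfies (2), and that the entries of $G'-G$ are $O_\prec(|h|)$, uniformly in $h$.

Let $S_{jl}=H_{jl}^2\mathbf 1_{j\ne l}$, and let $J$ have all entries $1/N$. With overwhelming probability, every row of $H$ has at most $2s$ nonzero entries, and
$$\|H\|\le3,\qquad \tfrac12\le\sum_lH_{jl}^2\le2,\qquad \|S-J\|\le Ls^{-1/2}.\tag{3}$$
The first bound follows from [17, Corollary 3.12]. The others follow from the scalar and matrix Bernstein inequalities [18]. For $S$, both the size of the summands and the variance parameter are at most $K^2/s$. In particular $\sum_l|H_{jl}|^3\prec s^{-1/2}$.

## 4 Literature Review

Four lines of work are relevant:

- worst-case bounds for linear systems;
- quantum lower bounds that use random instances;
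- influences of quantum algorithms;
- spectra of sparse random matrices.

Mori, Kikuchi, Benedetti and Rosenkranz [5] proved the worst-case bound $\Omega(\kappa\sqrt s)$. Patel [6] and Bravo-Prieto, Harrow and Kothari [4] added the factor $\log(1/\epsilon)$, and [4] gave a matching algorithm; see also [7]. Dong and Fan [8] extended the bound to positive definite matrices with known support. These are the closest earlier results, and all use constructed families of matrices.

Somma and Subaşı [9] treat typical instances, but they count preparations of $b$ needed to verify a solution. Chen, Gilyén and de Wolf [10] prove an $\widetilde\Omega(N^{3/2})$ bound for a classical description of the top eigenvector, using a planted vector. Childs [11] uses Gaussian matrices to show that computing a column of the inverse takes $\Omega(N/\log N)$ matrix-vector queries. In our problem nothing is planted, and the output is a single copy of a quantum state.

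Shi [14] bounded query complexity by the usual $L_2$ influences, and the second inequality of Lemma 1 is a form of his bound. The first inequality is of $L_1$ type and is linear in the number of queries. For bounded polynomials, Filmus, Hatami, Keller and Lifshitz [15] give an $L_1$ bound quadratic in the degree. Our proof uses the commutator step of the adversary method [12, 13].

Lemmas 2, 3 and 5 are estimates of a familiar kind; see [21, 22] for dense matrices. We prove them because we need them for weighted sparse matrices without logarithmic losses. The recursive moment method comes from [19, 20]. Loop equations at scale $1/N$ are used for sparse graphs in [23, 24]. The Gaussian sign identity in Section 7.1 is standard in proofs of Grothendieck's inequality [25].

## 5 The Quantum Query Platform

For the lower bound we fix the pattern and let the algorithm depend on it, so location queries are free. The unknowns are the independent values $\xi_e$, where $e$ runs over the unordered positions in the pattern. A query is any unitary
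$$O=\sum_e|e\rangle\langle e|\otimes O_e(\xi_e).$$
This includes the standard value query, its inverse and its controlled versions. A $T$-query algorithm prepares $\psi=U_TO\cdots OU_0|0\rangle$, where the $U$'s do not depend on $\xi$. Its output $\rho$ is a partial trace of $\psi\psi^*$.

Let $\mathbb E_e$ average over $\xi_e$ alone, and put $D_eF=\mathbb E_e[\xi_eF]$.

**Lemma 1.** For any $T$-query algorithm and any measurable functions $v_e(\xi)\in[-1,1]$,
$$\mathbb E\Big\|\sum_ev_eD_e\rho\Big\|_{\rm tr}^2\le(8KT)^2,\qquad \mathbb E\sum_e\|D_e\rho\|_{\rm tr}^2\le16T.$$

The coefficients $v_e$ may depend on the whole input. We will build them from the solution itself.

*Proof.* Work in the Hilbert space of square-integrable functions of $\xi$ with values in the workspace. Let $\Gamma=\sum_e\Gamma_e$, where either $\Gamma_e=v_eD_e$ for all $e$, or $\Gamma_e=1-\mathbb E_e$ for all $e$.

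Each $\Gamma_e$ has norm at most $1$ and annihilates constant functions. It commutes with fixed workspace operators, and with multiplication by $O_{e'}(\xi_{e'})$ for $e'\ne e$. Hence
$$[\Gamma,O]=\sum_e|e\rangle\langle e|\otimes[\Gamma_e,O_e]$$
is block diagonal and has norm at most $2$. Moving $\Gamma$ through the circuit gives $\|\Gamma\psi\|_2\le2T$.

Let $\psi^e$ be the state obtained when $\xi_e$ is replaced by an independent copy $\xi_e'$, and let $\mathbb E'$ average over that copy. Since the states are unit vectors,
$$\mathcal I:=\sum_e\mathbb E'\|\psi^e-\psi\|^2=2\operatorname{Re}\Big\langle\psi,\sum_e(1-\mathbb E_e)\psi\Big\rangle .$$
Thus $\|\mathcal I\|_2\le4T$. Since $\mathbb E'\xi_e'=0$,
$$D_e(\psi\psi^*)=(D_e\psi)\psi^*+\psi(D_e\psi)^*+\mathbb E'\big[\xi_e'(\psi^e-\psi)(\psi^e-\psi)^*\big].$$
A partial trace does not increase the trace norm, so
$$\Big\|\sum_ev_eD_e\rho\Big\|_{\rm tr}\le2\Big\|\sum_ev_eD_e\psi\Big\|+K\mathcal I.$$
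As $K\ge1$, this proves the first inequality. For the second, Cauchy–Schwarz gives
$$\|D_e\rho\|_{\rm tr}^2\le\mathbb E'\|\psi^e\psi^{e*}-\psi\psi^*\|_{\rm tr}^2\le4\,\mathbb E'\|\psi^e-\psi\|^2,$$
and we sum over $e$. ∎

## 6 Design of the Test

We construct a matrix $Z$ that is close to a multiple of the projector onto the solution, and for which Lemma 1 bounds $\mathbb E\operatorname{tr}(\rho Z)$. We first need moment bounds down to the scale $1/N$ of the eigenvalue spacing.

### 6.1 Moments of the Resolvent

Let $z=it$ with $1/(NL)\le t\le1$. Let $\partial_{jl}$ be the derivative in the direction $e_je_l^T+e_le_j^T$. Then
$$\partial_{jl}G_{lj}=-G_{jl}^2-G_{jj}G_{ll},\qquad \partial_{jl}\frac1{G_{jj}}=\frac{2G_{jl}}{G_{jj}},\qquad \partial_{jl}m=-\frac2N(G^2)_{jl}.$$

Let $F$ be a fixed polynomial in $z$, $m$, $1/G_{jj}$ and their conjugates. By (1) and (2), the entries of $G^2/N$ are $O_\prec(1)$. So the first two derivatives of $G_{lj}F$ in $H_{jl}$ are $O_\prec(1)$, uniformly over the possible values of $H_{jl}$. Taylor expansion about $H_{jl}=0$ and independence give, for $l\ne j$,
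$$\mathbb E[H_{jl}G_{lj}F]=N^{-1}\mathbb E[\partial_{jl}(G_{lj}F)]+\varepsilon_N/N .$$
For $l=j$ both expectation terms are $O(L^{C'}/N)$. Summing over $l$ and using $1+zG_{jj}=\sum_lH_{jl}G_{lj}$, we obtain the loop equation
$$\mathbb E\Big[\Big(1+(z+m)G_{jj}+\frac{(G^2)_{jj}}N\Big)F\Big]=\frac1N\sum_l\mathbb E[G_{lj}\,\partial_{jl}F]+\varepsilon_N.\tag{4}$$

**Lemma 2.** For $1/N\le t\le1$,
$$\|G_{jj}(it)-i\|_8\le C\big((Nt)^{-1/2}+t\big)+\varepsilon_N.$$

*Proof.* Put $k=Nt\ge1$.

*The trace.* Let $P=1+zm+m^2$. Apply (4) with $F=P^{16}\bar P^{17}$ and average over $j$. By (1),
$$N^{-2}|\operatorname{tr}G^2|\le|m|/k,\qquad N^{-3}\sum_{j,l}|G_{jl}||(G^2)_{jl}|\le|m|/k^2.$$
Therefore
$$\mathbb E|P|^{34}\le k^{-1}\mathbb E\big[|P|^{33}|m|\big]+Ck^{-2}\mathbb E\big[|P|^{32}(1+|m|^2)\big]+\varepsilon_N.$$
Since $|m|^2\le C(1+|P|)$, Hölder's inequality gives $\|P\|_{34}\le C/k+\varepsilon_N$. Now $P=(m-m_{sc})(m-1/m_{sc})$, and the second factor has imaginary part at least $1$. Hence $\|m-m_{sc}\|_{34}\le C/k+\varepsilon_N$.

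*The reciprocal of an entry.* Let $X=1/G_{jj}+z+m$ and $F=X^{16}\bar X^{17}/G_{jj}$, so that $(1+(z+m)G_{jj})F=|X|^{34}$. By (1),
$$\frac{|(G^2)_{jj}|}{N|G_{jj}|}\le\frac1N\sum_l\frac{|G_{jl}|^2}{|G_{jj}|}\le\frac1k,\qquad \frac1N\sum_l\frac{|G_{jl}||\partial_{jl}X|}{|G_{jj}|}\le\frac{2}{k|G_{jj}|}+\frac2{k^2}.$$
Also $1/|G_{jj}|\le|X|+1+|m|$. So (4) gives
$$\mathbb E|X|^{34}\le Ck^{-1}\mathbb E\big[|X|^{33}+|X|^{32}(1+|m|)\big]+\varepsilon_N,$$
and thus $\|X\|_{34}\le Ck^{-1/2}+\varepsilon_N$. As $1/m_{sc}=-z-m_{sc}$,
$$\|1/G_{jj}-1/m_{sc}\|_{34}\le Ck^{-1/2}+\varepsilon_N.\tag{5}$$

*The entry.* Since $|1/m_{sc}|\ge1$, (5) gives $\Pr(|G_{jj}(it)|>2)\le C(Nt)^{-17}+\varepsilon_N$. This probability is zero for $t>1$. By slow variation, for all $R\ge1$,
$$\Pr(|G_{jj}(it)|>2R)\le\Pr(|G_{jj}(iRt)|>2)\le CR^{-17}+\varepsilon_N.$$
By (2), we need to integrate this tail only up to a power of $L$. This yields $\|G_{jj}\|_{16}\le C$. Finally, $|G_{jj}-m_{sc}|\le|G_{jj}|\,|1/G_{jj}-1/m_{sc}|$, so (5) and Hölder's inequality finish the proof. ∎

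### 6.2 The Solution Vector

Put $u_t=\sqrt t\,G(it)b$, so that $\|u_t\|^2=\operatorname{Im}b^TG(it)b$.

**Lemma 3.** Let $1/N\le t\le1$.

(a) For every real unit vector $b$, we have $\mathbb E(\|u_t\|^2-1)^2\le C((Nt)^{-1}+t^2)+\varepsilon_N$.

(b) If $b$ is flat, then $(u_t)_j\prec N^{-1/2}$, $\|(u_t)_j\|_8\le CN^{-1/2}$ and $\|u_t\|_8\le C$.

*Proof.* Conjugation by a diagonal sign matrix preserves the law of $H$. We may therefore replace each $b_j$ by $\sigma_jb_j$, with independent random signs $\sigma_j$.

For (a), Lemma 2 controls the diagonal part $\sum_jb_j^2G_{jj}$. The off-diagonal part has second moment $2\sum_{j\ne l}b_j^2b_l^2\,\mathbb E|G_{jl}|^2$. By permutation symmetry and (1), this is at most $2\mathbb E|G_{12}|^2\le C/(Nt)$.

For (b), condition on $H$. Then $(u_t)_j$ is a random sign sum with variance at most $K^2|G_{jj}|/N$, by (1). Hoeffding's inequality and (2) give the first bound. Khintchine's inequality and Lemma 2 give the second, and Minkowski's inequality gives the third. ∎

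### 6.3 The Test Operator

Fix $\gamma\in(0,1/2]$ and a flat $b$. Suppose $1/N\le\eta\le\gamma^3$, and take $N$ so large that every $\varepsilon_N$ is at most $\gamma^2$. Put
$$\tau=\eta/\gamma^2,\qquad G=G(i\eta),\qquad u=u_\eta,\qquad G^{[r]}=G(ir\tau)\quad(r=\pm1,\pm2).$$
Then $\tau\le\gamma$ and $N\tau\ge\gamma^{-2}$. With $c_{\pm1}=\frac12$ and $c_{\pm2}=-\frac12$, define the real symmetric matrix
$$A=\sum_rc_r\tau G^{[r]}=a(H),\qquad a(\lambda)=\frac{3\tau^3\lambda}{(\lambda^2+\tau^2)(\lambda^2+4\tau^2)}.$$
The function $a$ is concentrated on the scale $\tau$ and vanishes at $0$. Precisely,
$$|a(\lambda)|\le\min\Big\{\frac{|\lambda|}\tau,\frac{\tau^2}{\lambda^2+\tau^2}\Big\},\quad\text{so}\quad\|A\|\le1,\quad \|AG\|=\|AG^*\|\le\frac1\tau\le\gamma^2N.\tag{6}$$

Lemma 1 needs bounded coefficients, so we introduce two smooth truncations:
$$w_j=\frac2{1+\operatorname{Im}G^{[1]}_{jj}},\qquad y_l=\frac{u_l}{\sqrt{1+\gamma^2N|u_l|^2}}.$$
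Let $W=\operatorname{diag}(w)$. We have $0<w_j\le2$, $|y_l|\le\min\{|u_l|,1/(\gamma\sqrt N)\}$ and $|y_l-u_l|\le\gamma\sqrt N|u_l|^2$. Lemmas 2 and 3 give
$$\|G^{[r]}_{jj}-i\operatorname{sgn}r\|_8+\|w_j-1\|_8+\|y-u\|_2\le C\gamma,\qquad \|G_{jj}\|_8\le C.\tag{7}$$
If $|\varphi(\lambda)|\le C\min\{1,|\lambda|/\tau\}$, then $|\varphi(\lambda)|/|\lambda-i\eta|\le C/|\lambda-i\tau|$. For every such $\varphi$, including $\varphi=a$, it follows that
$$\|\varphi(H)u\|\le C\gamma\|u_\tau\|.\tag{8}$$

For $j\ne l$ put $V_{jl}=w_jy_l\,Ae_ju^*$. In a term indexed by $(j,l)$, a prime means evaluation at the matrix in which $H_{jl}$ and $H_{lj}$ are set to zero. The test operator is
$$Z=\sum_{j\ne l}H_{jl}V'_{jl}.$$

**Lemma 4.** $\mathbb E\,\|Z+\frac12uu^*\|\le C\gamma$.

*Proof.* Write $Z=qu^*+Y$, where
$$q=\sum_{j\ne l}H_{jl}w_j'y_l'A'e_j,\qquad Y=\sum_{j\ne l}H_{jl}w_j'y_l'A'e_j(u'-u)^*.$$
It suffices to prove $\|q+u/2\|_2\le C\gamma$ and $\mathbb E\|Y\|\le C\gamma$. Products of random factors below are bounded by Hölder's inequality, using (7) and Lemma 3(b).

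*Step 1: removing one entry.* Put $h=H_{jl}$. The resolvent identity gives
$$u'-u=hG(u'_le_j+u'_je_l).\tag{9}$$
By (2) and Lemma 3(b), the coordinates of $u'$ are $O_\prec(N^{-1/2})$, and those of $u'-u$ are $O_\prec(|h|N^{-1/2})$. In the same way,
$$\begin{aligned}
A'e_j&=Ae_j+h\sum_rc_r\tau G^{[r]}\Big(\big(G^{[r]}_{jj}+O_\prec(|h|)\big)e_l+\big(G^{[r]}_{jl}+O_\prec(|h|)\big)e_j\Big),\\
w_j'&=w_j+h\,\omega_{jl}+O_\prec(h^2),\\
y_l'&=y_l+h\big(\alpha_l\theta_{jl}+\overline{\beta_l\theta_{jl}}\big)+O_\prec(h^2N^{-1/2}).
\end{aligned}\tag{10}$$
Here all error terms are scalars, $|\omega_{jl}|\le4|G^{[1]}_{jj}||G^{[1]}_{jl}|$, and $\theta_{jl}=G_{ll}u_j+G_{jl}u_l$. The numbers $\alpha_l,\beta_l$ describe the real differential of the map $u_l\mapsto y_l$. They have modulus at most $1$ and do not depend on $j$. The second derivatives of that map are $O(\sqrt N)$.

Insert (10) into $q$. Every term of order at least three in $h$ is a scalar $O_\prec(|h|^3N^{-1/2})$ times $Be_j$ or $Be_l$, where $B$ is one of the five contractions $A,\tau G^{[r]}$. For each $B$, sum the vectors before applying $B$. By (3), each coordinate of the sum is $O_\prec((sN)^{-1/2})$. Hence $q=q_0+q_1+q_2+q_3+O_\prec(s^{-1/2})$, where
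$$\begin{aligned}
q_0&=AW(H-\operatorname{diag}H)y,\\
q_1&=\sum_rc_r\tau G^{[r]}\sum_{j,l}S_{jl}w_jG^{[r]}_{jj}y_l\,e_l,\\
q_2&=\sum_rc_r\tau G^{[r]}\sum_{j,l}S_{jl}w_jG^{[r]}_{jl}y_l\,e_j+A\sum_{j,l}S_{jl}\omega_{jl}y_l\,e_j,\\
q_3&=AW\big(p(\alpha)+\overline{p(\beta)}\big),\qquad p(\alpha)_j=\sum_lS_{jl}\alpha_l\theta_{jl}.
\end{aligned}$$

*Step 2: the main term $q_1$.* The vector $(w_jG^{[r]}_{jj})_j$ has norm $O_\prec(\sqrt N)$, and $y_l\prec N^{-1/2}$. By (3), replacing $S$ by $J$ changes $q_1$ by $O_\prec(s^{-1/2})$. The inner sum becomes $d_ry$, where $d_r=N^{-1}\sum_jw_jG^{[r]}_{jj}$. By (7), $\|d_r-i\operatorname{sgn}r\|_4\le C\gamma$. Moreover,
$$\sum_ri\operatorname{sgn}(r)\,c_r\tau G^{[r]}=-\Phi(H),\qquad \Phi(\lambda)=\frac{\tau^2}{\lambda^2+\tau^2}-\frac{2\tau^2}{\lambda^2+4\tau^2}.$$
Since $\Phi(0)=\frac12$, (8) applies to $\Phi-\frac12$. Together with (7), this gives $\|q_1+u/2\|_2\le C\gamma$.

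*Step 3: the term $q_0$.* We have $\|Hu\|\le\sqrt\eta\le\gamma$ and $\|\operatorname{diag}H\|\le Ks^{-1/2}$. So (3) and (7) give $\|q_0\|_2\le C\gamma$.

*Step 4: the term $q_2$.* By Cauchy–Schwarz and (3), with overwhelming probability
$$\|q_2\|^2\le C\sum_r\sum_{j\ne l}H_{jl}^2X^{[r]}_{jl},\qquad X^{[r]}_{jl}=(1+|G^{[r]}_{jj}|)^2|G^{[r]}_{jl}|^2|u_l|^2.$$
The primed version of $X^{[r]}_{jl}$ is independent of $H_{jl}$ and differs from $X^{[r]}_{jl}$ by $O_\prec(s^{-1/2}/N)$. In the expectation we may therefore replace each $H_{jl}^2$ by $1/N$, at total cost $\varepsilon_N$. Next,
$$X^{[r]}_{jl}\le N^{-1}|G^{[r]}_{jl}|^2\big((1+|G^{[r]}_{jj}|)^4+N^2|u_l|^4\big).$$
Using (1), sum the first part over $l$ and the second over $j$. This gives $\mathbb E\|q_2\|^2\le C/(N\tau)+\varepsilon_N\le C\gamma^2$.

*Step 5: the term $q_3$.* As $A$ and $W$ are real, it suffices to treat $p(\alpha)$. With $g_l=\alpha_lG_{ll}$,
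$$p(\alpha)=u\circ(Sg)+(S\circ G)(\alpha\circ u).$$
Replacing $S$ by $J$ in the first summand costs $O_\prec(s^{-1/2})$, as in Step 2.

For the second summand, write $G=|G|^{1/2}U|G|^{1/2}$, with $|G|=(G^*G)^{1/2}$ and $U$ unitary. Schur's bound for entrywise products gives
$$\|(S-J)\circ G\|\le\|S-J\|\max_je_j^T|G|e_j.$$
The inequality $|\lambda-i\eta|^{-1}\le2+5\int_\eta^1(\lambda^2+t^2)^{-1}dt$, together with (1) and (2), shows that $e_j^T|G|e_j\prec1$. Hence $p(\alpha)=\tilde p+O_\prec(s^{-1/2})$, where
$$\tilde p=d\,u+N^{-1}G(\alpha\circ u),\qquad d=N^{-1}\sum_lg_l,\qquad\|d\|_8\le C.$$
By (6) and (8), $\|A\tilde p\|_2\le C\gamma$. By (1) and $\eta\ge1/N$,
$$|\tilde p_j|\le|d||u_j|+N^{-1/2}|G_{jj}|^{1/2}\|u\|,$$
so $\|\tilde p_j\|_4\le CN^{-1/2}$. Then (7) gives $\|(W-I)\tilde p\|_2\le C\gamma$. Thus $\|q_3\|_2\le C\gamma$, which completes the estimate for $q$.

*Step 6: the matrix $Y$.* By (9),
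$$Y=\sum_{j,l}S_{jl}w_j'y_l'A'e_j\,(\bar u'_le_j+\bar u'_je_l)^TG^*.$$
By (10), removing the primes produces errors $BMG^*$, with $B$ as in Step 1. Each pair $(j,l)$ contributes $O_\prec(|H_{jl}|^3/N)$ to the entries of $M$ in $\{j,l\}^2$. The absolute row and column sums of $M$ are therefore $O_\prec(s^{-1/2}/N)$. Since $\|G\|\le N$,
$$Y=AW\big[\operatorname{diag}(S(y\circ\bar u))+\operatorname{diag}(\bar u)\,S\operatorname{diag}(y)\big]G^*+O_\prec(s^{-1/2}).$$
For any vector $v$, bounding by the Frobenius norm and using (1) gives
$$\|\operatorname{diag}(v)G^*\|^2\le N\sum_j|v_j|^2|G_{jj}|.\tag{11}$$

We may again replace $S$ by $J$ at cost $O_\prec(s^{-1/2})$. For the first summand, use (11) and $\|(S-J)(y\circ\bar u)\|\prec(sN)^{-1/2}$. For the second, use $u_j,y_l\prec N^{-1/2}$ and $\|G\|\le N$. What remains is $N^{-1}AW[(u^*y)I+\bar uy^T]G^*$. Its norm is at most
$$\frac{\|u\|^2}N\big(\|AG^*\|+\|(W-I)G^*\|\big)+\|u\|\big(\|Au\|+\|(W-I)u\|\big).$$
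By (6), (7), (8), (11) and Lemma 3(b), this has expectation at most $C\gamma$. ∎

## 7 Results and Discussion

### 7.1 The Lower Bound

**Proposition 1.** Let $0<\gamma\le1/2$, $N\ge N_0(\gamma,K)$ and $1/N\le\eta\le\gamma^3$, and let $b$ be flat. The output of every $T$-query algorithm satisfies
$$\mathbb E\,u_\eta^*\rho\,u_\eta\le C\gamma+C\gamma^{-3}\eta T/\sqrt s.$$

*Proof.* The matrix $V'_{jl}$ does not depend on $\xi_{jl}$. Therefore
$$\sqrt s\;\mathbb E\operatorname{tr}(\rho Z)=\mathbb E\sum_{j\ne l}\chi_{jl}\operatorname{tr}(V'_{jl}D_{jl}\rho).\tag{12}$$

We first remove the primes. By (1) and (2), the vectors $Ae_j$ and $\tau G^{[r]}e_j$ have norm $O_\prec(\sqrt\tau)$. By (1) and (9), $\|u'-u\|\prec|H_{jl}|$. So (10) gives $\|V'_{jl}-V_{jl}\|\prec|H_{jl}|\sqrt{\tau/N}$, and hence $\sum_{j\ne l}\|V'_{jl}-V_{jl}\|^2\prec\tau$. By Cauchy–Schwarz and the second inequality of Lemma 1, removing the primes changes (12) by at most
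$$L^{C'}\sqrt{\tau T}\le\varepsilon_N(\sqrt s+\tau T).$$

Next we factor $V_{jl}$ into a bounded scalar and a matrix that is the same for all $j,l$. Write $A=A_1A_2$ with $A_2=|A|^{1/2}$ and $A_1=\operatorname{sgn}(A)|A|^{1/2}$. Let $\zeta$ be an independent standard Gaussian vector in $\mathbb R^N$. Every real vector $p$ satisfies $p=\sqrt{\pi/2}\,\|p\|\,\mathbb E_\zeta[\zeta\operatorname{sgn}\langle\zeta,p\rangle]$. Taking $p=A_2e_j$ gives
$$V_{jl}=\sqrt{\pi/2}\;\mathbb E_\zeta\big[v_{jl}\,A_1\zeta u^*\big],\qquad v_{jl}=w_j\|A_2e_j\|\,y_l\operatorname{sgn}\langle\zeta,A_2e_j\rangle.$$
By (6), $\|A_1e_j\|^2=\|A_2e_j\|^2\le\tau\operatorname{Im}G^{[1]}_{jj}$. The truncations now give the deterministic bound
$$|v_{jl}|\le\gamma^{-1}\sqrt{\tau/N},$$
and (7) with Lemma 3(b) gives $\mathbb E[\|A_1\zeta\|^2\|u\|^2]\le CN\tau$.

Fix $\zeta$ and the pattern. Apply the first inequality of Lemma 1 to the real and imaginary parts of $v_{jl}+v_{lj}$, rescaled by this bound, with zero coefficients on the diagonal. Cauchy–Schwarz gives
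$$\Big|\mathbb E\sum_{j\ne l}\chi_{jl}\operatorname{tr}(V_{jl}D_{jl}\rho)\Big|\le C\sqrt{N\tau}\cdot\gamma^{-1}\sqrt{\tau/N}\cdot T=C\gamma^{-3}\eta T.$$
Thus $|\mathbb E\operatorname{tr}(\rho Z)|\le C\gamma^{-3}\eta T/\sqrt s+\varepsilon_N$. Lemma 4 completes the proof. ∎

**Proof of Theorem 1(a).** Fix $k\ge2$, put $\gamma=k^{-3}$, and let $\kappa$ be large in terms of $k$ and $K$. Then $N\ge\kappa$ is large too. By Lemma 3(a),
$$\Pr\big(\|u_t\|^2\notin[\tfrac12,\tfrac32]\big)\le C/k\qquad\text{for each }t\in[k/N,1/k].\tag{13}$$

*Case $\eta>1/N$.* The function $\|G(it)b\|$ decreases in $t$, so $\|u_\eta\|^2\ge\|u_{k\eta}\|^2/k$. By (13), $\mathcal F\le2k\,u_\eta^*\rho u_\eta$ except with probability $C/k$. Proposition 1 gives
$$\mathbb E\mathcal F\le C/k+Ck^{10}\,T/(\kappa\sqrt s).$$

*Case $\eta\le1/N$.* Here $\kappa=N$ and $b$ is arbitrary. Put $t=k^2/N$, and let $\Pi$ be the spectral projector of $H$ for $[-t,t]$. Whenever $x$ exists,
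$$\|x\|^2\ge\frac Nk\|u_{k/N}\|^2,\qquad \|(I-\Pi)x\|^2\le\frac{2N}{k^2}\|u_t\|^2.$$
By (13), $\|(I-\Pi)x\|^2\le6\|x\|^2/k$ except with probability $C/k$. When this holds, $\mathcal F\le2\operatorname{tr}(\rho\Pi)+12/k$.

Now draw $\tilde b$ uniformly from $\{\pm N^{-1/2}\}^N$, independently of everything else, and put $\tilde u=\sqrt t\,G(it)\tilde b$. Then
$$\Pi\preceq2t^2G(it)G(it)^*=2k^2\,\mathbb E_{\tilde b}[\tilde u\tilde u^*].$$
Proposition 1 holds for every algorithm and every flat vector. Applying it to our algorithm with each $\tilde b$ and shift $t$ gives
$$\mathbb E\operatorname{tr}(\rho\Pi)\le C/k+Ck^{13}\,T/(N\sqrt s).\tag{14}$$

In both cases $\mathbb E\mathcal F\le C_1/k+C_1k^{13}T/(\kappa\sqrt s)$, for some $C_1\ge1$ depending only on $K$. Choose $k=2C_1/f$. Then $\mathbb E\mathcal F\ge f$ forces $T\ge k^{-14}\kappa\sqrt s$. ∎

### 7.2 The Matching Upper Bound

**Lemma 5.** For $0<\delta<1/2$ and $N\ge N_0(\delta,K)$, the expected number of eigenvalues of $H$ in $[-\delta/N,\delta/N]$ is at most $C\delta\log(1/\delta)$.

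*Proof.* Let $\mu$ run over the eigenvalues of $NH$, with multiplicity, and put $M=|m(i/N)|$. Then $\sum_\mu(1+\mu^2)^{-1}\le M$, and $\mathbb EM^2\le C$ by Lemma 2. At most $2M$ of the $\mu$ lie in $[-1,1]$, and $\sum_{|\mu|>1}\mu^{-2}\le2M$.

For $\delta\le t\le1$, split $m(it/N)=\sum_\mu(\mu-it)^{-1}$ into the sums over $|\mu|\le1$ and over $|\mu|>1$. The first has modulus at most $2M/t$. The second has modulus at most $5M$, by comparison with its value at $t=1$.

Averaging (4) over $j$ with $F=1$ gives $\mathbb E[1+zm+m^2+N^{-2}\operatorname{tr}G^2]=\varepsilon_N$. At $z=it/N$ it follows that
$$\Big|\mathbb E\Big[\sum_{|\mu|,|\mu'|\le1}\frac1{(\mu-it)(\mu'-it)}+\sum_{|\mu|\le1}\frac1{(\mu-it)^2}\Big]\Big|\le\frac Ct.\tag{15}$$

Put $\phi_\delta(\mu)=\arctan(\mu/\delta)$. Let square brackets denote a divided difference, or the derivative when $\mu=\mu'$. Partial fractions give
$$-\int_\delta^1\operatorname{Re}\frac{dt}{(\mu-it)(\mu'-it)}=\phi_\delta[\mu,\mu']-\phi_1[\mu,\mu'].$$
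Here $\phi_1[\mu,\mu']\le1$ and $\phi_\delta[\mu,\mu']\ge0$. Also $\phi_\delta[\mu,\mu]\ge1/(2\delta)$ when $|\mu|\le\delta$. Integrating (15) therefore gives
$$\delta^{-1}\,\mathbb E\#\{\mu:|\mu|\le\delta\}\le C\log(1/\delta)+\mathbb E[4M^2+2M].\qquad∎$$

**Proof of Theorem 1(b).** Theorem 4 of [4] applies to a $d$-sparse matrix of norm at most $1$ whose inverse has norm at most a known $\kappa'$. The algorithm makes $O(\kappa'\sqrt d\log(1/\epsilon))$ location and value queries. It signals success with probability at least $1/2$, and its output is then within trace distance $\epsilon$ of the solution state.

By (3) and Lemma 5, with the stated probability, $(H-i\eta)/4$ meets these conditions with $d\le2s+1$ and $\kappa'=4\kappa/\delta$. ∎

This also bounds the condition number by $4\kappa/\delta$. Conversely, for large $\kappa$, (13) at $t=k/\kappa$ gives $\|x\|^2\ge\kappa/(2k)$, and at $t=k^2/\kappa$ it shows that eigenvalues outside $[-t,t]$ contribute at most $3\kappa/k^2$ to $\|x\|^2$. For $k>6$, the matrix $H$ therefore has an eigenvalue in $[-k^2/\kappa,k^2/\kappa]$, except with probability $C/k$. Since $\|H\|\ge1/2$ by (3), the condition number is typically of order $\kappa$.

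### 7.3 Discussion

*Random matrices.* A classical algorithm reads all of $H$ with $O(Ns)$ queries. For $Hx=b$, the quantum query advantage is therefore at most a factor $O(\sqrt s)$. This is only polylogarithmic when $s$ is polylogarithmic. No tuning or replacement of HHL gives an exponential query speedup on these systems.

*Diagonal matrices.* Take a diagonal matrix with independent entries $\lambda_j$ uniform on $[-1,1]$, and let $b$ be the uniform superposition. With probability at least $1-2\delta$, we have $\min_j|\lambda_j|\in[\delta/N,1/(\delta N)]$, so the condition number is again of order $N$. A controlled rotation with amplitude $\delta/(N\lambda_j)$ prepares the solution with probability at least $\delta^4/N$. Amplitude amplification then needs $O(\sqrt N/\delta^2)$ queries. Against $\Omega(N\sqrt s)$, this gives a proved asymptotic form of the diagonal versus non-diagonal gap reported in [1].

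*Eigenstates.* Inequality (14) does not involve $b$. So $\Omega(N\sqrt s)$ queries are needed to prepare any state with constant expected weight on the eigenvalues within $O(1/N)$ of zero.

*Scope.* The theorem is asymptotic and does not explain the particular fidelities measured in [1] for $N\le8$. It assumes entries distributed symmetrically about zero, while [1] does not state its entry distribution. The support vector machine experiments of [1] are not treated here.

## 8 Future Work

We have not shown that random systems require the worst-case factor $\log(1/\epsilon)$. The exponents $14$ and $C_0$ are not optimized. Constant $s$, entries with nonzero mean and random positive definite matrices would need different resolvent estimates. Lemma 1 uses only bounded independent inputs, so it remains available in these settings.

## 9 Conclusion

At constant fidelity, a random sparse Hermitian system costs $\Theta(N\sqrt s)$ quantum queries, and its shifted version costs $\Theta(\kappa\sqrt s)$. This holds from polylogarithmic sparsity up to full density. The sparsity and conditioning caveats of HHL thus apply in full to typical matrices of this ensemble, whichever quantum algorithm is used.
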